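\documentclass{amsart}
\usepackage[hmargin=3.2cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{Defi}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{Cor}{Corollary}[Thm]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[Thm]

\begin{document}

\title[Short proofs for the Landau equation]{Short proofs of the entropy dissipation estimate\\ and of the trend to equilibrium\\ for the Landau equation in the Coulomb case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Carrapatoso, Desvillettes and He on the spatially homogeneous Landau equation with Coulomb potential. The bound of the weighted relative Fisher information by the entropy dissipation comes from one integration by parts, with an explicit constant. The convergence of every $H$-solution to equilibrium then follows because moments are bounded at least half of the time. The relative entropy decays like $t^{-(\ell-5)/3}$ if the initial data have a moment of order $\ell\ge8$, and like $\exp(-c\,t^{s/(3+s)})$ if they have a stretched exponential moment of order $s\le1/2$. Both rates improve on the original ones.
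\end{abstract}

\maketitle

\section{Introduction}

The velocity distribution $f=f(t,v)\ge0$, $v\in\R^3$, of a spatially homogeneous plasma obeys the Landau equation with Coulomb potential
\begin{equation}\label{landau}
\partial_tf=Q(f,f):=\nabla\cdot\int_{\R^3}|v-w|^{-1}\,\Pi(v-w)\{f(w)\nabla f(v)-f(v)\nabla f(w)\}\,dw,
\end{equation}
where $\Pi(z)$ projects orthogonally onto $z^\perp$. For $(v,w)\in\R^6$ and a function $\varphi$ on $\R^3$ we write
\[
z=v-w,\qquad F=f(v)f(w),\qquad \varphi^\oplus=\varphi(v)+\varphi(w),\qquad L=z\times(\nabla_v-\nabla_w).
\]
Set $X=L\log F$. Since $|z|^2\,\Pi(z)p\cdot q=(z\times p)\cdot(z\times q)$, the weak form of $Q$ and the entropy dissipation are
\begin{equation}\label{weak}
\int Q(f,f)\,\varphi=-\frac12\iint|z|^{-3}F\,X\cdot L\varphi^\oplus,\qquad
D(f)=\frac12\iint|z|^{-3}F\,|X|^2 .
\end{equation}
When $f$ is not smooth, $X$ is defined by $LF=FX$ in the sense of distributions, and $D(f)=\infty$ if there is no such $X$. This is the usual convention of \cite{Vi}, with $X=2L\sqrt F/\sqrt F$.

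The components of $L$ generate the rotations of $v-w$ at fixed $v+w$, a point of view that is central in \cite{GS}. Hence $L$ commutes with convolution by radial functions on $\R^6$, and it annihilates every function $k$ of $|z|$ and $|v|^2+|w|^2$. For such a $k$ and a smooth field $\Theta:\R^6\to\R^3$,
\begin{equation}\label{ibp}
\iint k\,F\,X\cdot\Theta=-\iint k\,F\,L\cdot\Theta,\qquad\text{where}\quad L\cdot\Theta=z\cdot(\operatorname{curl}_v\Theta-\operatorname{curl}_w\Theta),
\end{equation}
as soon as both integrands are integrable. For $k$ smooth and compactly supported this is the definition of $X$, and the general case follows by dominated convergence.

Mass, momentum and energy are conserved by \eqref{landau}. We always normalize them by
\begin{equation}\label{norm}
\int f\,dv=1,\qquad\int f\,v\,dv=0,\qquad\int f\,|v|^2\,dv=3,
\end{equation}
so that the equilibrium is $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The entropy and the relative entropy are
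\[
H(f)=\int f\log f,\qquad H(f|\mu)=\int f\log\frac f\mu=H(f)+\frac32\log(2\pi e)\ge0 .
\]

\medskip

We now review the earlier work. Villani \cite{Vi} constructed global $H$-solutions, and Desvillettes \cite{D15} showed that they are weak solutions in the usual sense. The bound of the relative Fisher information by the entropy dissipation goes back to Desvillettes and Villani \cite{DV} for Maxwellian molecules. In the Coulomb case it is due to Carrapatoso, Desvillettes and He \cite{CDH}. They deduced from it the convergence of $H$-solutions to $\mu$, with algebraic or stretched exponential rate, using the method of slowly growing bounds of \cite{TV}. Variants of their inequality appear in \cite{D20,ABDL}. Faster rates were obtained in \cite{CM}, for a suitably constructed solution, by adding a perturbative analysis. For smooth solutions one can also use the monotonicity of the Fisher information \cite{GS}; see the appendix of \cite{Li}.

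The closest precedent to this work is \cite{D24}. There Desvillettes gives a short proof of the dissipation estimate for hard potentials, valid when $D(f)$ is small. At the end of Section 3 of that paper he asks whether the Coulomb decay theorem of \cite{CDH} also has a simplified proof along such lines.

Our aim is to provide one, for both main theorems of \cite{CDH}. We use no result of the papers above, apart from the equivalence of the two notions of solution. The only tools are the Gaussian Poincar\'e inequality, Sobolev's inequality and Gronwall's lemma.

\section{Main results}

Let $\la v\ra=(1+|v|^2)^{1/2}$ and
\[
M_\ell(f)=\int\la v\ra^\ell f,\qquad M_{s,\kappa}(f)=\int e^{\kappa\la v\ra^s}f,\qquad
I(f)=\int f\,\Big|\frac{\nabla f}f+v\Big|^2\la v\ra^{-3}.
\]
The first result contains \cite[Theorem 1]{CDH}.

\begin{Thm}\label{thm:entropy}
Let $f\ge0$ satisfy \eqref{norm}, $H(f)\le\bar H$ and $M_5(f)<\infty$. Then
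\begin{equation}\label{main}
\int f\,\Big|\frac{\nabla f}f+v\Big|^2\,\frac{dv}{M_5(f)+3|v|^3}\le36\,e^{2H(f|\mu)}\,D(f).
\end{equation}
In particular,
\begin{equation}\label{main2}
D(f)\ge\frac{e^{-2\bar H}}{36\,(2\pi e)^3}\,M_5(f)^{-1}\,I(f).
\end{equation}
\end{Thm}

\begin{rem}
The idea of integrating $X$ against polynomials in $w$ comes from \cite{DV,D15,CDH,D24}. In a basis that diagonalizes the pressure tensor, each component of our identity \eqref{id1} is a sum of two of the identities used in \cite{D24}. Here one formula controls both $\nabla f$ and the pressure tensor. The entropy enters only through a comparison with a Gaussian, which replaces the two non-concentration arguments of \cite{CDH} and the smallness assumption of \cite{D24}.
\end{rem}

We shall use Theorem \ref{thm:entropy} through the following inequality of Cercignani type. Its remainder involves only moments, whereas the corresponding one in \cite{CDH} contains the tail of $f\log f$.

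\begin{Cor}\label{cerc}
Under the same assumptions, there is $C=C(\bar H)$ such that, for all $R\ge1$,
\[
H(f|\mu)\le C\,M_5(f)\,R^3\,D(f)+C\int_{\la v\ra>R}\la v\ra^2(f+\mu)\,dv .
\]
\end{Cor}

We work with the same solutions as \cite{CDH}.

\begin{Defi}[$H$-solutions \cite{Vi}]\label{def}
A nonnegative $f\in C([0,\infty);\mathcal D')\cap L^\infty([0,\infty);L^1_2\cap L\log L)$ with $f(0)=f_0$ is an $H$-solution of \eqref{landau} if it conserves mass, momentum and energy, if
\begin{equation}\label{Hineq}
H(f(t))+\int_0^tD(f(\tau))\,d\tau\le H(f_0)\qquad\text{for all }t\ge0,
\end{equation}
and if it solves \eqref{landau} against test functions in $C_c^\infty$, with $Q$ given by \eqref{weak}.
\end{Defi}

By \cite{D15}, these coincide with the weak solutions considered in \cite{CDH}. Note that \eqref{Hineq} gives $\int_0^\infty D(f)\,dt\le H(f_0|\mu)$. Moreover $|L\varphi^\oplus|\le|z|^2\|\nabla^2\varphi\|_\infty$, so that
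\[
\Big|\int Q(f,f)\varphi\Big|\le C\,\|\nabla^2\varphi\|_\infty D(f)^{1/2}.
\]
Schwartz functions are therefore admissible test functions. So are $1$ and $|v|^2$, by the conservation laws.

The second result contains \cite[Theorem 2]{CDH}.

\begin{Thm}\label{thm:decay}
Let $f$ be any $H$-solution of \eqref{landau} whose initial datum $f_0\in L^1_2\cap L\log L$ satisfies \eqref{norm}.
\begin{enumerate}[(i)]
\item If $M_\ell(f_0)<\infty$ for some $\ell\ge8$, then for all $t\ge0$
\[
H(f(t)|\mu)\le C\,(1+t)^{-(\ell-5)/3}.
\]
\item If $M_{s,\kappa}(f_0)<\infty$ for some $\kappa>0$ and $0<s\le1/2$, then for all $t\ge0$
\[
H(f(t)|\mu)\le C\exp\big(-c\,(1+t)^{s/(3+s)}\big).
\]
\end{enumerate}
The constants $C,c>0$ are computable. They depend only on $H(f_0)$ and on $\ell$, $M_\ell(f_0)$ in case (i), or on $H(f_0)$ and $s$, $\kappa$, $M_{s,\kappa}(f_0)$ in case (ii).
\end{Thm}

\begin{rem}
In \cite{CDH}, case (i) is proved for $\ell>19/2$, with any exponent less than
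\[
\frac{2\ell^2-25\ell+57}{9(\ell-2)}=\frac{(2\ell-19)(\ell-3)}{9(\ell-2)}<\frac{\ell-5}3 .
\]
In case (ii), the large time rate of \cite{CDH} has an extra factor $(\log(1+t))^{-3/(3+s)}$ in the exponent, and $\kappa<2/e$ is assumed there when $s=1/2$.
\end{rem}

The proof of Theorem \ref{thm:decay} does not follow the growth of moments in time. We keep instead the dissipative term of the moment equation. It shows that a high moment is bounded on average, and thus at half of the times. At those times Corollary \ref{cerc} has fixed constants, and at the other times the entropy does not increase. Time averages of moments were used for the Boltzmann equation with soft potentials by Carlen, Carvalho and Lu \cite{CCL}.

One point of rigor deserves mention. Turning a dissipation estimate into a decay rate, here or in \cite{CDH}, requires the entropy inequality between two arbitrary times, while Definition \ref{def} provides it only from time $0$. We therefore prove in Lemma \ref{lem:H} that \eqref{Hineq} is an equality. That lemma can be skipped for solutions already known to satisfy $\frac d{dt}H=-D$.

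\section{Entropy dissipation estimate}

In this section $f$ is as in Theorem \ref{thm:entropy}. We write $D=D(f)$, $M_5=M_5(f)$, $I=I(f)$, and we may assume $D<\infty$. Define
\[
P=\int f\,v\otimes v\,dv,\qquad G(v)=\int f(w)\,w\times X(v,w)\,dw .
\]
The pressure tensor $P$ is positive definite with trace $3$, so $3\Id-P$ is positive definite too.

\begin{Prop}\label{prop:id}
We have $\nabla f\in L^1_{\rm loc}$ and
\begin{align}
(3\Id-P)\Big(\frac{\nabla f}f+v\Big)&=G-(P-\Id)\,v\qquad\text{a.e. on }\{f>0\},\label{id1}\\
3\,(P-\Id)&=\int f\,G\otimes v\,dv.\label{id2}
\end{align}
\end{Prop}

\begin{proof}
Let $\psi:\R^3\to\R^3$ be either linear, or smooth with compact support. Then
\begin{equation}\label{curl}
L\cdot\big(\psi(v)\times w\big)=(v-w)\cdot\big((w\cdot\nabla)\psi-w\operatorname{div}\psi-2\psi\big).
\end{equation}
By \eqref{norm}, the integral of \eqref{curl} against $f(w)\,dw$ equals $(3\Id-P):\nabla\psi-2v\cdot\psi$. Also $F|X|\la v\ra|w|$ is integrable, by the Cauchy--Schwarz inequality and the finiteness of $D$ and $M_5$. So \eqref{ibp} with $k=1$ gives
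\[
\int f\,G\cdot\psi=\int f\,\big\{2v\cdot\psi-(3\Id-P):\nabla\psi\big\}.
\]
Compactly supported $\psi$ yield $fG=(3\Id-P)\nabla f+2vf$, which is \eqref{id1}. Linear $\psi$ yield \eqref{id2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $W=M_5+3|v|^3$ and $\|\xi\|^2=\int f|\xi|^2/W$. Since $|z|^3\le4(|v|^3+|w|^3)$, we have $\int f(w)|w|^2|z|^3\,dw\le4W(v)$. The Cauchy--Schwarz inequality in $w$ then gives
\[
\|G\|^2\le8D .
\]
By \eqref{id2}, $9\,|P-\Id|^2\le\|G\|^2\int f|v|^2W\le48\,M_5D$. Therefore
\[
\|(P-\Id)v\|^2\le\frac3{M_5}\,|P-\Id|^2\le16D .
\]
Let $p_1\le p_2\le p_3<3$ be the eigenvalues of $P$. The least eigenvalue of $3\Id-P$ is $p_1+p_2$, so \eqref{id1} gives
\[
(p_1+p_2)^2\,\Big\|\frac{\nabla f}f+v\Big\|^2\le(\sqrt8+4)^2D\le48D .
\]
Finally, if $\nu$ is the centred Gaussian with covariance $P$, then $0\le H(f|\nu)=H(f|\mu)+\frac12\log\det P$. Hence
\[
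(p_1+p_2)^2\ge4p_1p_2\ge\tfrac43\det P\ge\tfrac43\,e^{-2H(f|\mu)} .
\]
This proves \eqref{main}. Since $M_5\ge4$, we have $W\le M_5\la v\ra^3$, and \eqref{main2} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cerc}]
Set $B=R^3I+\int_{\la v\ra>R}\la v\ra^2(f+\mu)$. By \eqref{main2}, it suffices to show that $H(f|\mu)\le CB$ with an absolute constant $C$. Let $A=\nabla+v/2$, so that $A\sqrt\mu=0$ and $\|\la v\ra^{-3/2}A\sqrt f\|_2^2=I/4$.

Choose $\theta$ such that $u=\la v\ra^{-3/2}(\sqrt f-\theta\sqrt\mu)$ is orthogonal to $\sqrt\mu$ in $L^2$. Then $0\le\theta\le C$. The Gaussian Poincar\'e inequality states that $\int p^2\mu\le\int|\nabla p|^2\mu$ whenever $\int p\,\mu=0$. For $p=u/\sqrt\mu$ it reads $\|u\|_2\le\|Au\|_2$. Now
\[
Au=\la v\ra^{-3/2}A\sqrt f-\tfrac32\,v\,\la v\ra^{-2}u\qquad\text{and}\qquad\tfrac32\,|v|\,\la v\ra^{-2}\le\tfrac34 ,
\]
so $\|u\|_2\le\|Au\|_2\le2\sqrt I$. We also have $\|Au\|_2^2=\|\nabla u\|_2^2+\frac14\|vu\|_2^2-\frac32\|u\|_2^2$. Together with Sobolev's inequality $\|u\|_6\le C\|\nabla u\|_2$, this yields
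\[
\|u\|_6^2+\|\la v\ra u\|_2^2\le CI .
\]
Splitting at $\la v\ra=R$, we deduce $\|\la v\ra(\sqrt f-\theta\sqrt\mu)\|_2^2\le CB$. The triangle inequality gives $|1-\theta|\le\|\sqrt f-\theta\sqrt\mu\|_2\le C\sqrt B$. Thus $g=\sqrt f-\sqrt\mu$ satisfies
\begin{equation}\label{g}
\|\la v\ra g\|_2^2+\|\la v\ra^{-3/2}g\|_6^2\le CB .
\end{equation}

For $r\ge0$ we have $r^2\log r^2-r^2+1\le C(r-1)^2\big(1+\log(1+|r-1|)\big)$. Take $r=\sqrt{f/\mu}$, so that $|r-1|=|g|/\sqrt\mu$, and note that
\[
\log\big(1+|g|/\sqrt\mu\big)\le C\la v\ra^2+\log\big(1+\la v\ra^{-9/4}|g|\big)\le C\la v\ra^2+\la v\ra^{-3}|g|^{4/3}.
\]
Integrating against $\mu$ and using H\"older's inequality, we obtain
\[
H(f|\mu)\le C\,\|\la v\ra g\|_2^2+C\,\|\la v\ra^{-3/2}g\|_6^2\,\|g\|_2^{4/3}.
\]
Since $\|g\|_2\le2$, estimate \eqref{g} finishes the proof.
\end{proof}

\section{Moments estimates}

From now on $f$ is an $H$-solution satisfying \eqref{norm}. As in \cite{CDH}, where the device is attributed to Villani's thesis, we control the collisions with small $|z|$ by $D$ and integrate by parts in the others. We let the threshold depend on the velocities. Polynomial and stretched exponential weights are then covered by one computation, and no series of moments has to be summed.

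\begin{Prop}\label{prop:mom}
Let $\Psi$ be a smooth unbounded function on $[1,\infty)$ such that, for some $\Lambda\ge1$,
\begin{equation}\label{Psi}
\Psi(1)=1,\qquad0\le\Psi'(x)\le\Lambda\,x^{-3/4}\,\Psi(x).
\end{equation}
Set $\Phi(x)=1+\int_1^x\Psi$ and
\[
M(t)=\int f(t)\,\Phi(\la v\ra^2)\,dv,\qquad N(t)=\int f(t)\,\la v\ra^{-1}\Psi(\la v\ra^2)\,dv .
\]
If $M(0)<\infty$, then $M(t)+\int_0^tN\le C(1+t)$, with $C$ depending only on $\Psi$, $M(0)$ and $H(f_0)$.
\end{Prop}

\begin{proof}
\emph{Step 1: Reduction.} Let $K=2^{11}\Lambda$, and fix $x_0\ge(K+4)^2$ with $\Psi(x_0)\ge2\Psi(8)$. Take a smooth nonincreasing $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $n\ge x_0$ define $\Psi_n$ by $\Psi_n(1)=1$ and $(\log\Psi_n)'=\chi(\cdot/n)(\log\Psi)'$. These functions satisfy \eqref{Psi}, agree with $\Psi$ on $[1,x_0]$, and increase to $\Psi$. The constants below depend on $\Psi$ only through $\Lambda$ and $\Psi(x_0)$. By monotone convergence, we may thus assume that $\Psi$ is constant near infinity.

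Then $\varphi=\Phi(\la v\ra^2)$ is a combination of $1$, $|v|^2$ and a function in $C_c^\infty$, so it is an admissible test function. Write $x=\la v\ra^2$ and $y=\la w\ra^2$. For almost every $t$,
\[
M'=-\frac12\iint|z|^{-3}F\,X\cdot Y,\qquad Y=L\varphi^\oplus=2\big(\Psi(x)-\Psi(y)\big)\,v\times w .
\]
We split $M'=J_1+J_2$, where $J_1$ is the integral over $\Omega=\{|z|>K(x+y)^{-1/4}\}$ and $J_2$ is the integral over its complement. We shall use $|v\times w|\le\min(|v|,|w|)\,|z|$.

\smallskip
\emph{Step 2: Estimate of $J_1$.} We apply \eqref{ibp} with $k=|z|^{-3}\mathbf 1_\Omega$. This is allowed since $|Y|+|L\cdot Y|\le C_\varphi|z|^2$ and $k|z|^2\le(x+y)^{1/4}$. We have $Lx=-Ly=2\,v\times w$, and $L\cdot(v\times w)=-2(x-y)$ by \eqref{curl}. Using also the symmetry in $v$ and $w$, we get
\[
J_1=4\iint_\Omega|z|^{-3}F\,\Psi'(x)\,|v\times w|^2-2\iint_\Omega|z|^{-3}F\,(x-y)\big(\Psi(x)-\Psi(y)\big).
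\]
On $\Omega$,
\[
|z|^{-3}|v\times w|^2\le K^{-1}\min(x,y)\,(x+y)^{1/4}\le2K^{-1}x^{1/4}\,y .
\]
By \eqref{Psi} and $\int f(w)\,y\,dw=4$, the first term of $J_1$ is at most $32\Lambda K^{-1}N=N/64$.

The second integrand is nonnegative, so we may restrict it to the subset $\{x\ge x_0,\ y\le8\}$ of $\Omega$. There $|z|\le2x^{1/2}$, $x-y\ge x/2$ and $\Psi(x)-\Psi(y)\ge\Psi(x)/2$. Since $\int_{y\le8}f(w)\,dw\ge1/2$, the second term is at most $-(N-\Psi(x_0))/32$. Altogether
\[
J_1\le-N/64+C .
\]

\smallskip
\emph{Step 3: Estimate of $J_2$.} Outside $\Omega$ we have $|x^{1/2}-y^{1/2}|\le|z|\le Kx^{-1/4}\le K$. Hence $x$ and $y$ are comparable and $|x-y|\le Cx^{1/2}|z|$. By \eqref{Psi}, $\Psi$ is comparable to $\Psi(x)$ between $x$ and $y$. It follows that $|Y|\le Cx^{1/4}\Psi(x)|z|^2$, and so
\[
|z|^{-3}|Y|^2\le C\,x^{1/4}\,\Psi(x)^2\le C\,x^{3/4}\Psi(x)\;y^{-1/2}\Psi(y).
\]
Moreover $(x^{3/4}\Psi)'\le(1+\Lambda)\Psi$, so that $x^{3/4}\Psi\le(1+\Lambda)\Phi$. By the Cauchy--Schwarz inequality,
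\[
J_2\le C\,\big(D(f)\,M\,N\big)^{1/2}\le N/128+C\,D(f)\,M .
\]
We have shown that $M'+N/128\le C\,D(f)\,M+C$. Since $\int_0^\infty D(f)\,dt\le H(f_0|\mu)$, Gronwall's lemma gives the result.
\end{proof}

\begin{Cor}\label{cor:mom}
Let $m=\la v\ra^{\ell-3}$ in case (i) of Theorem \ref{thm:decay}, and $m=\la v\ra^5e^{\kappa\la v\ra^s/4}$ in case (ii). Then $m\ge\la v\ra^5$, and there is $C_1>0$ such that
\[
\int_0^t\!\!\int f(\tau)\,m\,dv\,d\tau\le C_1(1+t)\qquad\text{for all }t\ge0 .
\]
\end{Cor}

\begin{proof}
Take $\Psi(x)=x^{\ell/2-1}$ in case (i), and $\Psi(x)=\exp\big(\frac\kappa2(x^{s/2}-1)\big)$ in case (ii). Both satisfy \eqref{Psi}, the second one because $s\le1/2$. Since $\Phi(x)\le x\Psi(x)$, the assumed moment of $f_0$ bounds $M(0)$. In both cases $\int fm\le CN$.
\end{proof}

\section{Large time behaviour}

We begin with the entropy identity. Chain rules of this kind appear in the gradient flow approach to the Boltzmann equation \cite{Er} and to the Landau equation \cite{CDDW,DH}. The Gaussian regularization, which commutes with $L$, is the one used by Erbar \cite{Er} and by Duong and He \cite{DH}. We prove in full the statement that we need.

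\begin{lem}\label{lem:H}
If $t\mapsto M_5(f(t))$ is locally integrable on $[0,\infty)$, then equality holds in \eqref{Hineq} for all $t\ge0$.
\end{lem}

\begin{proof}
\emph{Step 1: Regularization.} Let $\mu_\eps=\eps^{-3}\mu(\cdot/\eps)$, $\Gamma_\eps=\mu_\eps\otimes\mu_\eps$, $f_\eps=\mu_\eps*f$ and $F_\eps=\Gamma_\eps*F=f_\eps\otimes f_\eps$. By \eqref{norm}, $|\log f_\eps|\le C_\eps\la v\ra^2$. Since $\log f_\eps+|v|^2/(2\eps^2)$ is convex, also $|\nabla\log f_\eps|\le C_\eps\la v\ra$.

Test the equation with $\mu_\eps(u-\cdot)$, multiply by $1+\log f_\eps(u)$, and integrate in $u$ and in time. This gives
\begin{equation}\label{Heps}
H(f_\eps(t))-H(f_\eps(0))=-\frac12\int_0^t\!\!\iint|z|^{-3}F\,X\cdot Y_\eps,\qquad Y_\eps=L(\mu_\eps*\log f_\eps)^\oplus .
\end{equation}
Fubini's theorem applies because
\[
\int\la u\ra^2\,|L\mu_\eps(u-\cdot)^\oplus|\,du\le C_\eps|z|^2(\la v\ra^2+\la w\ra^2),\qquad
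\iint|z|^{-1}F|X|\la v\ra^2\le C\big(D(f)M_5(f)\big)^{1/2}.
\]
Now fix a time at which $D(f)$ and $M_5(f)$ are finite, so that $FX\in L^1(\R^6)$. Since $L$ commutes with convolution by $\Gamma_\eps$,
\[
Y_\eps=\Gamma_\eps*X_\eps,\qquad X_\eps=L\log F_\eps=\frac{\Gamma_\eps*(FX)}{F_\eps}.
\]
Let $\mathcal H=L^2(|z|^{-3}F\,dv\,dw;\R^3)$, so that $\|X\|_{\mathcal H}^2=2D(f)$.

\smallskip
\emph{Step 2: $\|Y_\eps\|_{\mathcal H}\le C\|X\|_{\mathcal H}$ with an absolute constant.} Write $V=(v,w)$, $\rho=(\eps+|z|)^{-3/2}$ and $\tilde\Gamma(V)=e^{2|V|/\eps}\,\Gamma_\eps(V)$. Note that
\begin{equation}\label{rho}
\rho(V)\le\big(1+2|V-V'|/\eps\big)^{3/2}\rho(V').
\end{equation}
We claim that
\begin{equation}\label{point}
\rho\,|X_\eps|\le C\,\frac{\tilde\Gamma*(F|z|^{-3/2}|X|)}{F_\eps},\qquad
|z|^{-3/2}\,|Y_\eps|\le C\,\tilde\Gamma*(\rho|X_\eps|).
\end{equation}
The first bound follows from \eqref{rho}, and so does the second one where $|z|\ge\eps$. Suppose that $|z|<\eps$. By its definition in \eqref{Heps}, $Y_\eps$ vanishes to second order on $\{z=0\}$. Taylor's formula at the nearest point of that set gives
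\[
|Y_\eps|\le|z|^2\,\Big(\sup_{|V'|\le\eps}|\nabla^2\Gamma_\eps(\cdot+V')|\Big)*|X_\eps| .
\]
The supremum is at most $C\eps^{-2}(1+|V|/\eps)^2e^{|V|/\eps}\,\Gamma_\eps(V)$, and $|z|^{1/2}\eps^{-2}\le C\rho$. So \eqref{rho} proves the claim in this case too.

For $U\ge0$, the Cauchy--Schwarz inequality gives
\[
\frac{(\tilde\Gamma*(FU))^2}{F_\eps}\le\frac{\tilde\Gamma^2}{\Gamma_\eps}*(FU^2),
\]
and the mass of $\tilde\Gamma^2/\Gamma_\eps$ is finite and independent of $\eps$. By \eqref{point} and the evenness of $\tilde\Gamma$,
\[
\iint FU\,|z|^{-3/2}|Y_\eps|\le C\iint\frac{\big(\tilde\Gamma*(FU)\big)\,\big(\tilde\Gamma*(F|z|^{-3/2}|X|)\big)}{F_\eps}\le C\,\|U\|_{L^2(F)}\,\|X\|_{\mathcal H}.
\]
The bound on $\|Y_\eps\|_{\mathcal H}$ follows by duality.

\smallskip
\emph{Step 3: Passage to the limit.} Let $\Theta$ be bounded, with compact support in $\{z\ne0\}$. As $\eps\to0$,
\[
\iint F\,\Theta\cdot Y_\eps=\iint\frac{\Gamma_\eps*(F\Theta)}{F_\eps}\cdot\Gamma_\eps*(FX)\longrightarrow\iint F\,\Theta\cdot X .
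\]
Indeed, the first factor is bounded by $\|\Theta\|_\infty$ and tends to $\Theta$ a.e.\ on $\{F>0\}$, while the second tends to $FX$ in $L^1$. The fields $|z|^3\Theta$ are dense in $\mathcal H$, so Step 2 shows that $Y_\eps\rightharpoonup X$ in $\mathcal H$.

The inner integral in \eqref{Heps} therefore tends to $2D(f)$ for almost every time, and it is dominated by $CD(f)$. Finally $H(f_\eps(t))\to H(f(t))$ for every $t\ge0$, by Jensen's inequality and lower semicontinuity. Letting $\eps\to0$ in \eqref{Heps} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By Corollary \ref{cor:mom} and Lemma \ref{lem:H}, the function $h(t)=H(f(t)|\mu)$ is absolutely continuous, with $h'=-D(f)\le0$. It is therefore enough to consider $t\ge1$. Define the set of good times
\[
\mathcal G=\Big\{\tau\ge0:\ \int f(\tau)\,m\,dv\le4C_1\Big\}.
\]
By Corollary \ref{cor:mom} and Markov's inequality, $|\mathcal G\cap[0,t]|\ge t/2$. On $\mathcal G$ we have $M_5(f)\le4C_1$. Hence Corollary \ref{cerc}, with $\bar H=H(f_0)$, provides a constant $C_2\ge h(0)$ such that
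\begin{equation}\label{ode}
h\le C_2\,\big(-R^3\,h'+\eta(R)\big)\qquad\text{a.e. on }\mathcal G,\ \text{for all }R\ge1 .
\end{equation}
Here $\eta(R)=R^{5-\ell}$ in case (i), and $\eta(R)=e^{-\kappa R^s/4}$ in case (ii).

\smallskip
(i) We may assume $h(t)>0$. At each time of $\mathcal G\cap[0,t]$, choose $R=(2C_2/h)^{1/(\ell-5)}\ge1$. Then \eqref{ode} becomes $-h'\ge c\,h^{1+3/(\ell-5)}$. Thus $(h^{-3/(\ell-5)})'\ge c\,\mathbf 1_{\mathcal G}$ on $[0,t]$, with a new $c>0$, and
\[
h(t)\le(ct/2)^{-(\ell-5)/3}.
\]

(ii) Fix $R=t^{1/(3+s)}$. By \eqref{ode}, the nonincreasing function $\tilde h=(h-C_2\eta(R))_+$ satisfies $\tilde h'\le-(C_2R^3)^{-1}\mathbf 1_{\mathcal G}\,\tilde h$. Therefore
\[
h(t)\le C_2\,e^{-\kappa R^s/4}+h(0)\,e^{-t/(2C_2R^3)} .
\]
Since $R^s=t/R^3=t^{s/(3+s)}$, this is the stated bound.
\end{proof}

\end{document}
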